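\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathpazo}
\usepackage[vmargin=2.7cm,hmargin=2.8cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{^{\mathsf T}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title{Almost all Stern polynomials are irreducible\\ up to trivial factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
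\maketitle

\begin{abstract}
The Stern polynomials are given by $S_0(\lm)=0$, $S_1(\lm)=1$, and
\[
S_{2n}(\lm)=\lm S_n(\lm),\qquad S_{2n+1}(\lm)=S_n(\lm)+S_{n+1}(\lm).
\]
Altizio recently proved that $S_p$ is irreducible for every prime $p$. We show that for all but $O(X^{1-c})$ integers $n\le X$, the polynomial $S_n$ is irreducible once the powers of $\lm$ and $\lm+1$ are removed. In particular, $S_n$ itself is irreducible for a set of indices of density $\frac13$. We also prove a version for short intervals. The proofs are unconditional and use no zeta functions: they combine localization of the complex zeros with a gap principle for resultants. Given the zero-free half-plane for Dedekind zeta functions obtained in recent preprints, we further show that the Galois group is almost always alternating or symmetric.
\end{abstract}

\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction}

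Stern's diatomic sequence starts from $s_0=0$ and $s_1=1$ and continues by the rules $s_{2n}=s_n$ and $s_{2n+1}=s_n+s_{n+1}$. Klav\v{z}ar, Milutinovi\'c, and Petr \cite{KMP} refined it to a sequence of polynomials, with $S_0(\lm)=0$, $S_1(\lm)=1$, and
\begin{equation}\label{eqn:def}
S_{2n}(\lm)=\lm S_n(\lm),\qquad S_{2n+1}(\lm)=S_n(\lm)+S_{n+1}(\lm).
\end{equation}
These satisfy $S_n(1)=s_n$ and $S_n(2)=n$. By the second identity, every factorization of $S_n$ induces a factorization of $n$. Table \ref{table} shows that for small composite $n$, the polynomial $S_n$ usually does factor.

\begin{table}[ht]
\[
\def\arraystretch{1.2}
\begin{array}{c|l||c|l}
n&S_n(\lm)&n&S_n(\lm)\\ \hline
9&(1+\lm)^2&35&(1+2\lm)(1+\lm+\lm^2)\\
15&(1+\lm)(1+\lm^2)&39&(1+\lm)(1+2\lm+2\lm^2)\\
21&(1+\lm)(1+3\lm)&45&(1+\lm)^2(1+2\lm)\\
25&1+2\lm+3\lm^2+\lm^3&49&(1+\lm+\lm^2)^2\\
27&(1+\lm)^3&51&(1+\lm)(1+2\lm+3\lm^2)\\
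33&(1+\lm)(1+\lm+\lm^3)&55&1+3\lm+4\lm^2+2\lm^3+\lm^4
\end{array}
\]
\caption{\small Irreducible factors of $S_n$ for the first twelve odd composite $n$.}
\label{table}
\end{table}

Much of the literature on Stern polynomials concerns their factors. Ulas and Ulas \cite{UU} conjectured that $S_p$ is irreducible for every prime $p$, and Schinzel \cite{Sch} proved this for $p<2017$. Gawron \cite{Gaw} determined all possible linear factors. Dilcher, Kidwai, and Tomkins \cite{DKT} studied zeros and irreducibility for special families of indices. Finally, Altizio \cite{Alt} showed that the disk $|\lm-2|\le1$ is free of zeros, and deduced the conjecture for all primes from $S_p(2)=p$. To our knowledge, the indices for which irreducibility has been proved so far form a set of density zero.

In this paper we determine how $S_n$ factors for almost every $n$. Two factors are forced by congruences: $\lm$ divides $S_n$ exactly when $2\mid n$, and $\lm+1$ divides $S_n$ exactly when $3\mid n$. For $n\ge1$, write
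\[
S_n(\lm)=\lm^a(\lm+1)^b\,S_n^\flat(\lm),\qquad S_n^\flat(0)S_n^\flat(-1)\ne0 .
\]
We call $n$ \textbf{exceptional} if $S_n^\flat$ is a product of two nonconstant polynomials in $\Z[\lm]$. Otherwise $S_n^\flat$ is irreducible or equal to $1$, and the latter requires $n=2^a3^b$.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that the number of exceptional $n\le X$ is $O(X^{1-c})$.
\end{thm}

Apart from the value of $c$ this is best possible, since there are $\gg X^{1/3}$ exceptional $n\le X$ (Section \ref{sec:comments}). Exceptional indices are also rare in short intervals.

\begin{thm}\label{thm:short}
There is a constant $c>0$ such that, for all integers $2\le H\le X$, the number of exceptional $n\in(X,X+H]$ is
\[
O\left(H(\log X)^5\exp\left(-\frac{c(\log H)^2}{\mathcal L^2\log X}\right)\right),
\qquad\text{where }\mathcal L\coloneqq1+\log\frac{\log X}{\log H}.
\]
\end{thm}

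Results of this kind are known for other families. Breuillard and Varj\'u \cite{BV} treated polynomials with independent coefficients, assuming the Riemann hypothesis for Dedekind zeta functions. Unconditional results for such polynomials are due to Bary-Soroker, Koukoulopoulos, and Kozma \cite{BKK} and to Kogler \cite{Kog}. Closest to our setting is the work of Bary-Soroker, Garzoni, and Sodin \cite{BGS} on characteristic polynomials of random tridiagonal matrices, which, like $S_n$, are entries of products of $2\times2$ matrices. They count roots modulo primes, using the Riemann hypothesis and expansion in $\SL_2(\F_p)$.

We argue with the complex zeros instead. Fix all but the last few binary digits of $n$. We show that, typically, many zeros of $S_n$ barely move as the remaining digits vary. A factorization of $S_n$ therefore labels an essentially fixed set of $O(\log X)$ points. On the other hand, a determinant identity controls the resultants of factors belonging to different indices. Through the product formula, it makes different factorizations into nearly orthogonal vectors in a Hilbert space. A rank bound then shows that there are far fewer such vectors than choices of digits. This is in the spirit of Mumford's gap principle \cite{Mum} and its combination with sphere packing by Helfgott and Venkatesh \cite{HV}.

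Since one third of all integers are prime to $6$, we obtain the following count.

\begin{corr}\label{cor:third}
The number of $n\le X$ for which $S_n$ is irreducible is $\frac13X+O(X^{1-c})$. If $\eps>0$ is fixed and $\exp((\log X)^{1/2+\eps})\le H\le X$, then the number of such $n$ in $(X,X+H]$ is $(\frac13+o(1))H$ as $X\to\infty$.
\end{corr}

Our last result adapts the method of \cite{BV,BGS} to the Galois group. Its hypothesis is a theorem in a recent preprint of Liu \cite[Theorem 17.1]{Liu}; see also the result of Cureton and Thorner quoted in \cite[Section 3.1]{CGHN}. Nothing else in the paper depends on it.

\begin{thm}\label{thm:galois}
Suppose there is $\delta_0>0$ such that no Dedekind zeta function vanishes in $\{\Re s>1-\delta_0\}$. Then there is $c>0$ such that, for all but $O(X\exp(-(\log X)^c))$ integers $n\le X$, the Galois group of $S_n^\flat$ is the alternating or symmetric group of degree $\deg S_n^\flat$.
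\end{thm}

\section{Stern Matrix Preliminaries}

\paragraph{Notation.}
We write $B_r(z)$ for the open disk with center $z$ and radius $r$. The standard column vectors of $\C^2$ are $e_1$ and $e_2$. Vectors carry the Euclidean norm and matrices the operator norm. A \emph{word} is a finite string of binary digits, and $|w|$ is the length of $w$. A \emph{random word} has independent uniform digits. The letter $c$ denotes a positive constant that may change from line to line.

The first two parts of the next proposition follow from \eqref{eqn:def} by induction. The third is \cite[Theorem 1]{Alt}, which extends an argument of Gawron.

\begin{prop}\label{prop:basic}
Let $n\ge0$.
\begin{enumerate}
\item $S_n(2)=n$, and $S_n(0)=1$ if $n$ is odd.
\item $S_n(-1)$ equals $0$, $1$, or $-1$ according as $n\equiv0$, $1$, or $2\pmod 3$.
\item If $n$ is odd, then $S_n$ has no zero with $|\lm|\le\frac14$.
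\end{enumerate}
\end{prop}

We work in the variable $z=1/\lm$, in which the zeros are algebraic integers. Let
\[
M_0\coloneqq\begin{pmatrix}1&z\\0&z\end{pmatrix},\qquad
M_1\coloneqq\begin{pmatrix}z&0\\z&1\end{pmatrix}.
\]
For a word $w=d_1\cdots d_N$, put $M_w\coloneqq M_{d_1}\cdots M_{d_N}$ and $F_w\coloneqq e_2\T M_we_1$. Then $\det M_w=z^N$. The entries of $M_w$ have degree at most $N$, and modulus at most $5^N$ when $|z|\le4$.

If $w$ is a binary expansion of $n$, with leading zeros allowed, then induction on $N$ gives
\[
e_2\T M_w=z^N\big(S_n(1/z),\,S_{n+1}(1/z)\big),\qquad\text{so}\qquad F_w(z)=z^NS_n(1/z).
\]
By Proposition \ref{prop:basic}, $F_w$ is monic with all its zeros in $B_4(0)$, unless $n=0$.

\begin{defn}
A polynomial $P\in\Z[z]$ is \textbf{admissible} if it is monic and irreducible, differs from $z$ and $z+1$, and has all its zeros in $B_4(0)$. A word $w$ is \textbf{exceptional} if $F_w\neq0$ and $PQ\mid F_w$ for some admissible $P$ and $Q$, possibly equal.
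\end{defn}

A positive integer is thus exceptional exactly when its binary expansions are. We will only need to follow the zeros that lie in the compact set
\[
K\coloneqq\left\{z\in\C:|z|\le4,\ |z(z+1)(2z-1)|\ge\tfrac1{180}\right\}.
\]

\begin{lemma}\label{lem:half}
At least half of the zeros of an admissible polynomial lie in $K$.
\end{lemma}

\begin{proof}
The product of $\alpha(\alpha+1)(2\alpha-1)$ over the zeros $\alpha$ is a nonzero integer. Every factor has modulus at most $180$, and those with $\alpha\notin K$ have modulus less than $\frac1{180}$.
\end{proof}

For a $2\times2$ matrix $M$, rows $x,x'$, and columns $y,y'$, multiplicativity of the determinant says that
\begin{equation}\label{eqn:det}
(xMy)(x'My')-(xMy')(x'My)=\det\begin{pmatrix}x\\x'\end{pmatrix}\cdot\det M\cdot\det(y,y').
\end{equation}
One of our uses of this identity requires the following fact.

\begin{lemma}\label{lem:delta}
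If $v\ne v'$ are words of length $m$, then $\Delta\coloneqq\det(M_ve_1,M_{v'}e_1)$ is a nonzero polynomial of degree at most $2m$, and $|\Delta(z)|\le e^{4m}$ for $|z|\le4$.
\end{lemma}

\begin{proof}
The bounds follow from those on the entries, since $2\cdot25^m\le e^{4m}$. At $z=1$, the matrices $M_0$ and $M_1$ send $(a,b)\T$ to $(a+b,b)\T$ and $(a,a+b)\T$. Starting from $e_1$ we always have $a>0$ and $b\ge0$. Hence $v$ begins with $0$ exactly when the first coordinate of $M_v(1)e_1$ exceeds the second. By induction on $m$, the line spanned by $M_v(1)e_1$ determines $v$. Thus $\Delta(1)\ne0$.
\end{proof}

\section{Random Products and Furstenberg's Theorem}

The estimates in this section are of a standard type. They go back to Le Page and to the theory of one-dimensional Anderson localization; see \cite{BL}, and \cite{DD} for holomorphic families. We derive the uniform versions we need from the following result.

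\begin{thm}[Furstenberg \cite{Fur}; see {\cite[Chapter 4]{BQ}}]\label{thm:furst}
Let $g_1,g_2,\ldots$ be independent samples from a finitely supported distribution on $\SL_2(\C)$. Suppose the group generated by the support is unbounded and has no finite orbit on $\PP^1(\C)$. Then $\frac1t\E\log\|g_t\cdots g_1\|$ tends to a positive limit, and $\frac1t\E\log\|g_t\cdots g_1y\|$ tends to the same limit uniformly over unit vectors $y$.
\end{thm}

Let $\Omega\coloneqq\C\setminus\{0,-1,\frac12\}$.

\begin{lemma}\label{lem:group}
For $z\in\Omega$, the subgroup of $\PGL_2(\C)$ generated by $M_0(z)$ and $M_1(z)$ is unbounded and has no finite orbit on $\PP^1(\C)$. The same holds for the transposed matrices.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eqn:traces}
\tr M_0=\tr M_1=1+z,\qquad \tr M_0M_1=z(z+2),\qquad \det(M_0M_1-M_1M_0)=z^2(1-2z).
\end{equation}
In a bounded group, the two eigenvalues of each element have equal modulus, so $\tr^2/\det\in[0,4]$. For $M_0$ this gives $|z|=1$, and for $M_0M_1$ it gives $z\in[-4,0]$. Together these force $z=-1$.

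A finite orbit with three or more points would make the group finite. A common fixed point is excluded by the last identity in \eqref{eqn:traces}. If there were an orbit with two points, one generator would swap them and so have trace zero, again forcing $z=-1$. The argument for the transposes is identical.
\end{proof}

For $z\in\Omega$ define $\gamma(z)\coloneqq\lim_{t\to\infty}\frac1t\E\log\|M_w(z)\|$, where $w$ is a random word of length $t$. Theorem \ref{thm:furst}, applied to $z^{-1/2}M_0$ and $z^{-1/2}M_1$, gives
\begin{equation}\label{eqn:gap}
2\gamma(z)-\log|z|>0 .
\end{equation}

\begin{prop}\label{prop:ldp}
The function $\gamma$ is continuous on $\Omega$. Let $A\subset\Omega$ be compact and let $\eps>0$. There is $c>0$ such that, for all large $t$, a random word $w$ of length $t$ satisfies
\[
e^{t(\gamma(z)-\eps)}\le\frac{|xM_w(z)y|}{\|x\|\,\|y\|}\le e^{t(\gamma(z)+\eps)}
\]
with probability at least $1-e^{-ct}$. This holds uniformly for each fixed $z\in A$, nonzero row $x$, and nonzero column $y$.
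\end{prop}

\begin{proof}
We may take $x$ and $y$ to be unit vectors. Fix $z_0\in\Omega$. By Theorem \ref{thm:furst}, there is a length $k$ such that a random word $v$ of that length has $|\E\log\|M_v(z)y\|-k\gamma(z_0)|<\eps k$ at $z=z_0$, for every unit $y$. By compactness, this persists for $z$ in a neighborhood of $z_0$.

Cut $w$ into blocks of length $k$, starting from the right. Up to $O(1)$, the quantity $\log\|M_w(z)y\|$ is a sum of bounded increments, one for each block, whose conditional means lie within $\eps k$ of $k\gamma(z_0)$. Taking expectations gives $|\gamma(z)-\gamma(z_0)|\le\eps$, so $\gamma$ is continuous. Azuma's inequality gives $|\log\|M_w(z)y\|-t\gamma(z)|\le3\eps t$ outside an event of exponentially small probability. A finite cover makes this uniform on $A$. The same estimate holds for $\|xM_w(z)\|$ by transposition, and for $\|M_w(z)\|$, up to a factor $\sqrt2$, by taking $y=e_1,e_2$.

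Maximizing over unit vectors $x'$ and $y'$ in \eqref{eqn:det} gives
\[
|xM_wy|\,\|M_w\|\ge\|xM_w\|\,\|M_wy\|-|z|^t .
\]
For small $\eps$, the last term is negligible by \eqref{eqn:gap}. Hence $|xM_wy|\ge e^{t(\gamma(z)-10\eps)}$ for large $t$. Since also $|xM_wy|\le\|M_wy\|$, the result follows on rescaling $\eps$.
\end{proof}

From now on, fix a compact neighborhood $K'\subset\Omega$ of $K$. Let $\gamma_0>0$ be the minimum of $2\gamma(z)-\log|z|$ on $K'$.

\begin{corr}\label{cor:wegner}
For each $\eta>0$ there is $c>0$ with the following property. If $t$ is large, $w$ is a random word of length $t$, and $\zeta\in K'$, then a given entry $P$ of $M_w$ vanishes somewhere in $B_{e^{-\eta t}}(\zeta)$ with probability at most $e^{-ct}$.
\end{corr}

\begin{proof}
Let $\eps=\eta/5$. Choose $R>0$ so that the closed $R$-neighborhood of $K'$ lies in $\Omega$, and so that $|\gamma(z)-\gamma(\zeta)|\le\eps$ whenever $\zeta\in K'$ and $|z-\zeta|\le R$. Apply Proposition \ref{prop:ldp}, Fubini's theorem, and Markov's inequality. Outside an event of exponentially small probability, $\log|P(\zeta)|\ge t(\gamma(\zeta)-\eps)$, and $\log|P|\le t(\gamma(\zeta)+2\eps)$ on all but an exponentially small part of the circle $|z-\zeta|=R$. On that part, $\log|P|\le O(t)$.

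The mean of $\log|P|$ on the circle then exceeds $\log|P(\zeta)|$ by at most $4\eps t$. By Jensen's formula, a zero in $B_{e^{-\eta t}}(\zeta)$ would make the excess at least $5\eps t+\log R$.
\end{proof}

\section{Estimates for Zeros and Factors}

Throughout this section $N$ is large, and all constants are absolute. In the first two subsections, $j$ is an integer with $N^{1/3}\le j\le N/3$, and
\[
F\coloneqq F_{uw_1w_2w_3},
\]
where $u$ is any fixed word of length $N-3j$ and $w_1,w_2,w_3$ are independent random words of length $j$. An event is \textbf{likely} if it fails with probability at most $e^{-cj}$. An intersection of $N^{O(1)}$ likely events, with a common $c$, is again likely.

We will use one elementary estimate twice. Suppose $P$ has degree at most $2N$ and no zero in $B_r(\zeta)$, and let $\tau\le1/(2N)$. Factoring $P$ gives
\begin{equation}\label{eqn:flat}
\left|\frac{P(z)}{P(\zeta)}-1\right|\le(1+\tau)^{2N}-1\le4N\tau\qquad\text{for }|z-\zeta|\le\tau r .
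\end{equation}

\subsection{Locating the Zeros}

Define
\[
f\coloneqq e_2\T M_{uw_1w_2}e_1,\qquad \tilde f\coloneqq e_1\T M_{w_2w_3}e_1 .
\]
Note that $f$ does not involve $w_3$ and $\tilde f$ does not involve $w_1$.

\begin{prop}\label{prop:locate}
There is a constant $\eta>0$ such that, with $\rho\coloneqq e^{-\eta j}$, the following is likely. The polynomials $F$, $f$, and $\tilde f$ are nonzero, and
\begin{enumerate}
\item every zero of $F$ in $K$ lies within $\rho$ of a zero of $f$ or of $\tilde f$;
\item all but at most $2j$ of the zeros of $F$ in $K$ lie within $\rho$ of a zero of $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply \eqref{eqn:det} with $M=M_{w_2}$, $x=e_2\T M_{uw_1}$, $x'=e_1\T$, $y=M_{w_3}e_1$, and $y'=e_1$. This gives
\begin{equation}\label{eqn:three}
F\cdot(e_1\T M_{w_2}e_1)=f\tilde f+h,\qquad h\coloneqq z^j\,(e_2\T M_{uw_1}e_2)(e_2\T M_{w_3}e_1).
\end{equation}
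Fix $z\in K'$, and apply Proposition \ref{prop:ldp} with $\eps=\gamma_0/10$ to the four matrix entries on the right. The norm of the row $e_2\T M_u(z)$ cancels in the quotient $f\tilde f/h$. It is therefore likely that $h(z)\ne0$ and
\[
|f(z)\tilde f(z)|\ge e^{j(\gamma_0-6\eps)}|h(z)|>3|h(z)| .
\]
Call $z$ \emph{good} if this happens. By Fubini's theorem and Markov's inequality, there is $\eta>0$ for which it is likely that the points of $K'$ that are not good have area at most $e^{-6\eta j}$. Assume this event. In particular, $f\tilde fh\ne0$.

Let $r=e^{-2\eta j}$, and let $U$ be the union of the open disks of radius $r$ about the zeros of $f\tilde fh$. There are at most $3N$ disks, so each component of $U$ has diameter at most $6Nr\le\rho$.

Suppose $z\notin U$ lies within $\rho$ of $K$. The disk $B_{r/(8N)}(z)\subset K'$ has area greater than $e^{-6\eta j}$, so it contains a good point $z'$. By \eqref{eqn:flat},
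\begin{equation}\label{eqn:dominate}
|f(z)\tilde f(z)|\ge\tfrac23|f(z')\tilde f(z')|>2|h(z')|\ge|h(z)| .
\end{equation}
By \eqref{eqn:three}, every zero of $F$ in $K$ therefore lies in $U$, and $F\neq0$.

If a component $U_0$ of $U$ meets $K$, then \eqref{eqn:dominate} holds on its boundary. By Rouch\'e's theorem, $F$ has at most as many zeros in $U_0$ as $f\tilde f$ does. This proves the first claim. Among these components, those containing no zero of $f$ hold at most $\deg\tilde f\le2j$ zeros of $F$ in total. This proves the second.
\end{proof}

\subsection{Anchoring the Zeros}

We next show that the zeros of $F$ near those of $f$ are simple. Moreover, the early digits determine each of them with an error far smaller than its distance to the other zeros. Put
\[
\kappa\coloneqq\tfrac1{20}\min(\eta,\gamma_0),\qquad \sigma\coloneqq e^{-\kappa j},
\]
and write $w_3=w'w''$ with $|w'|=\lfloor j/2\rfloor$.

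\begin{prop}\label{prop:anchor}
There is a constant $C_1$ with the following property. To each word $uw_1w_2w'$ one can attach at most $N$ pairs $(\beta,r)\in\C\times[e^{-C_1N},1]$, called \textbf{anchors}, so that the following is likely. With at most $2j$ exceptions, each zero $\alpha\in K$ of $F$ is simple and has an anchor $(\beta,r)$ such that
\begin{equation}\label{eqn:anchor}
|\alpha-\beta|\le\sigma r\quad\text{and}\quad F\text{ has no other zero in }B_r(\beta).
\end{equation}
\end{prop}

\begin{proof}
Write $e_2\T M_{uw_1w_2}=(f,g)$, $M_{w_3}e_1=(a,b)\T$, and $M_{w'}e_1=(a_0,b_0)\T$. Condition on $w_1w_2$; by Proposition \ref{prop:locate} we may suppose $f\ne0$. Put
\[
\varphi\coloneqq f/g,\qquad\psi\coloneqq-b/a,\qquad\psi_0\coloneqq-b_0/a_0 .
\]
Then $F=ag(\varphi-\psi)$, and $F_0\coloneqq F_{uw_1w_2w'}=a_0g(\varphi-\psi_0)$. The anchors are the pairs
\[
(\beta,r),\qquad\text{where $\beta$ is a simple zero of $F_0$ and }r=\frac{\sigma}{20|\varphi'(\beta)|},
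\]
for which $r$ is defined and lies in $[e^{-C_1N},1]$.

Fix a zero $\zeta$ of $f$ within $\rho$ of $K$. There are at most $N$ such points. By Proposition \ref{prop:locate}, it suffices to show that the conclusion is likely to hold for all zeros $\alpha$ of $F$ with $|\alpha-\zeta|\le\rho$.

\paragraph{Step 1: $\psi$ and $\psi_0$ are nearly the same constant.}
The polynomials $f$ and $g$ have no common zero except possibly $0$, so $\varphi$ is nonconstant and $\varphi(\zeta)=0$. Let $\Sigma\subset\C$ consist of the finite numbers among $0$, $\varphi(\infty)$, and the critical values of $\varphi$. Then $|\Sigma|\le2N$, and $\Sigma$ does not depend on $w_3$. With $\tau_0\coloneqq\psi(\zeta)$, the following statements are likely:
\begin{enumerate}
\item[(i)] none of $a,b,a_0,b_0$ vanishes in $B_{\rho^{1/4}}(\zeta)$;
\item[(ii)] $|\tau_0|\le\sigma^{-1}$, and $B_\sigma(\tau_0)$ is disjoint from $\Sigma$;
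\item[(iii)] $|\psi_0(\zeta)-\tau_0|\le\sigma^4$.
\end{enumerate}
Statement (i) follows from Corollary \ref{cor:wegner}. For the others we use Proposition \ref{prop:ldp} at $\zeta$ with $\eps=\kappa/2$. Statement (ii) follows because $|\tau_0-\tau|=|(\tau,1)M_{w_3}(\zeta)e_1|/|a(\zeta)|$ for each $\tau\in\Sigma$. For (iii), note that $ab_0-a_0b=-z^{|w'|}e_2\T M_{w''}e_1$. Hence
\[
|\psi_0(\zeta)-\tau_0|\le\exp\left(-|w'|\big(2\gamma(\zeta)-\log|\zeta|\big)+\tfrac32\kappa j\right)\le\exp\left(-\tfrac13\gamma_0j+\tfrac32\kappa j\right)\le\sigma^4 .
\]
Assume (i)--(iii). Since $\rho^{1/4}\le\sigma^5$ and $N\sigma\to0$, estimate \eqref{eqn:flat} gives
\begin{equation}\label{eqn:const}
|\psi-\tau_0|\le\sigma^3\quad\text{and}\quad|\psi_0-\tau_0|\le\sigma^3\qquad\text{on }B_{\rho^{1/2}}(\zeta).
\end{equation}

\paragraph{Step 2: An inverse branch of $\varphi$.}
Let $F(\alpha)=0$ with $|\alpha-\zeta|\le\rho$. Since $a(\alpha)\ne0$ and $f,g$ do not both vanish at $\alpha$, we have $g(\alpha)\ne0$ and $\varphi(\alpha)=\psi(\alpha)$. By (ii) and \eqref{eqn:const}, there is a univalent branch $\Phi\colon B_\sigma(\tau_0)\to\C$ of $\varphi^{-1}$ with $\Phi(\varphi(\alpha))=\alpha$.

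Put $z_0\coloneqq\Phi(\tau_0)$ and $R\coloneqq\sigma|\Phi'(\tau_0)|$. Koebe's growth theorem gives
\begin{equation}\label{eqn:koebe}
|\Phi(\tau)-z_0|\le4R\,|\tau-\tau_0|/\sigma\qquad\text{for }|\tau-\tau_0|\le\sigma/2 .
\end{equation}
In particular, $|\alpha-z_0|\le4\sigma^2R$. The image of $\Phi$ omits $\zeta$, because $\varphi(\zeta)=0\in\Sigma$. By the one-quarter theorem, $R/4\le|\zeta-z_0|\le\rho+4\sigma^2R$, and so $R\le5\rho$. The domain $V\coloneqq\Phi(B_{\sigma/2}(\tau_0))$ therefore satisfies
\[
B_{R/8}(z_0)\subseteq V\subseteq\overline V\subseteq B_{\rho^{1/2}}(\zeta).
\]

\paragraph{Step 3: Counting zeros in $V$.}
By \eqref{eqn:const} and Rouch\'e's theorem, each of the functions $\tau-\psi(\Phi(\tau))$ and $\tau-\psi_0(\Phi(\tau))$ has exactly one zero in $B_{\sigma/2}(\tau_0)$, counted with multiplicity. That zero lies within $\sigma^3$ of $\tau_0$. Since $a$, $a_0$, and $g$ do not vanish on $V$, the point $\alpha$ is a simple zero of $F$ and its only zero in $V$. Likewise $F_0$ has a simple zero $\beta\in V$, and $|\beta-z_0|\le4\sigma^2R$ by \eqref{eqn:koebe}.

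Koebe's distortion theorem shows that $1/|\varphi'(\beta)|=|\Phi'(\varphi(\beta))|$ lies between $R/(2\sigma)$ and $2R/\sigma$. So $r=\sigma/(20|\varphi'(\beta)|)$ lies between $R/40$ and $R/10$. It follows that $r\le1$, that $B_r(\beta)\subseteq V$, and that $|\alpha-\beta|\le320\sigma^2r\le\sigma r$. This is \eqref{eqn:anchor}.

It remains to bound $r$ from below. At $\beta\in K'$, the matrix $M_{uw_1w_2}$ has determinant of modulus at least $e^{-O(N)}$, while its entries and their derivatives have modulus at most $e^{O(N)}$. Hence its row $(f(\beta),g(\beta))$ has norm at least $e^{-O(N)}$. As $|\varphi(\beta)|\le2/\sigma$, we get $|g(\beta)|\ge e^{-O(N)}$ and then $|\varphi'(\beta)|\le e^{O(N)}$. Thus $r\ge e^{-C_1N}$ for a suitable $C_1$.
\end{proof}

\subsection{Excluding Small Factors}

For $1\le\ell\le N$, we write $L\coloneqq\log(eN/\ell)$, so that $L\ge1$.

\begin{prop}\label{prop:small}
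There is a constant $\delta\in(0,\frac13)$ with the following property. Let $\sqrt N\le\ell\le N$, let $u$ be any word of length $N-\ell$, and let $w$ be a random word of length $\ell$. With probability at least $1-e^{-c\ell}$, the polynomial $F_{uw}$ has no admissible factor of degree at most $8\delta\ell/\sqrt L$.
\end{prop}

\begin{proof}
Take $j=\lfloor\ell/3\rfloor$, and condition on all but the last $3j$ digits, which we write as $w_1w_2w_3$. Suppose the conclusion of Proposition \ref{prop:locate} holds and $P$ is an admissible factor of degree $k\le8\delta\ell/\sqrt L$. By Lemma \ref{lem:half}, at least $k/4$ zeros of $P$ lie within $\rho$ of $Z$, where $Z$ is either the zero set of $f$ or the zero set of $\tilde f$.

For a fixed set $Z$ of at most $N$ points, call any admissible polynomial of degree $k$ with this property a \emph{candidate}. To count candidates, let
\[
s\coloneqq1+\left\lfloor\frac{k^2\log8}{\eta j}\right\rfloor .
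\]
If $\delta$ is small and $N$ is large, then $s\le\lceil k/4\rceil$ and $s\le\delta\ell/L$. For each candidate, choose $s$ of its zeros and a point of $Z$ within $\rho$ of each. This gives a multiset of $s$ points of $Z$. If distinct candidates $P$ and $P'$ gave the same multiset, we would have
\[
1\le|\operatorname{Res}(P,P')|\le8^{k^2-s}(2\rho)^s\le8^{k^2}e^{-\eta js}<1 .
\]
So the number of candidates is at most
\[
\binom{N+s-1}{s}\le\left(\frac{2eN}s\right)^s\le\left(\frac{2eNL}{\delta\ell}\right)^{\delta\ell/L}\le\exp\big(\delta\ell(2+\log(2/\delta))\big).
\]

The candidates attached to $f$ do not depend on $w_3$. Condition on $w_1w_2$, and for each candidate choose a zero $\alpha\in K$. Then $F_{uw}(\alpha)=xM_{w_3}(\alpha)e_1$ for a fixed nonzero row $x$. By Proposition \ref{prop:ldp}, this vanishes with probability at most $e^{-c_1\ell}$, where $c_1>0$ does not depend on $\delta$. The candidates attached to $\tilde f$ are treated in the same way, by conditioning on $w_2w_3$ and using the randomness of $w_1$. Now choose $\delta$ with $\delta(2+\log(2/\delta))\le c_1/2$, and sum over the candidates and over $k$.
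\end{proof}

\subsection{Resultants as Inner Products}\label{sec:hilbert}

We now attach a vector in a Hilbert space to each admissible polynomial. The inner product is a truncated form of the energy pairing of adelic potential theory; compare \cite{FRL}.

Let $\nu$ range over the primes and $\infty$. For each prime $p$, fix an extension $|\cdot|_p$ of the $p$-adic absolute value to $\overline\Q\subset\C$, and let $|\cdot|_\infty$ be the usual absolute value. Define measure spaces of disks as follows.
\begin{itemize}
\item $\mathcal D_\infty$ consists of the closed disks in $\C$ with center $z$ and diameter $s\in(0,N]$. Its measure is $4\,dA(z)\,ds/(\pi s^3)$, where $dA$ is area.
\item $\mathcal D_p$ consists of the pairs $(s,D)$, where $s\in(0,1]$ and $D$ is an equivalence class of algebraic integers under the relation $|\alpha-\beta|_p\le s$. We call this a disk of diameter $s$. The measure is $ds/s$ times counting measure in $D$.
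\end{itemize}
At every place, the disks containing a given point have measure $ds/s$. Let $\mathcal H$ be the real $L^2$ space of the disjoint union of the $\mathcal D_\nu$.

Put $C_2\coloneqq\max(160,4e^{C_1+\kappa})$. For a zero $\alpha$ of an admissible polynomial, define the cutoffs
\[
r_p(\alpha)\coloneqq|\alpha|_p^N,\qquad r_\infty(\alpha)\coloneqq(|\alpha|/C_2)^N ,
\]
all of which lie in $(0,1]$. Let $\chi_\alpha$ be the indicator function of the set of disks, at all places $\nu$, that contain $\alpha$ and have diameter at least $r_\nu(\alpha)$. For admissible $P$, set
\[
Y_P\coloneqq\frac1{\deg P}\sum_{P(\alpha)=0}\chi_\alpha .
\]
We have $\|\chi_\alpha\|^2=\log N-\sum_\nu\log r_\nu(\alpha)$, a finite sum. By the product formula for $P(0)$, its average over the zeros of $P$ is $\log N+N\log C_2$. By convexity,
\begin{equation}\label{eqn:norm}
\|Y_P\|^2=O(N).
\end{equation}

\begin{prop}\label{prop:inner}
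There is a real constant $c_0$ with the following property. Let $u$ be a word of length $N-m$, and let $v\ne v'$ be words of length $m$ such that $F_{uv}$ and $F_{uv'}$ are nonzero. If $P\mid F_{uv}$ and $P'\mid F_{uv'}$ are admissible and have degree at least $k$, where $k>2m$, then
\[
\langle Y_P,Y_{P'}\rangle=\log N+c_0+O(m/k).
\]
\end{prop}

\begin{proof}
Let $\alpha$ range over the zeros of $P$ and $\beta$ over the zeros of $P'$. Let $\Delta$ be as in Lemma \ref{lem:delta}, and put $G\coloneqq e_1\T M_{uv}e_1$. Since $\deg\Delta<\deg P$, we have $\Delta(\alpha)\ne0$. Apply \eqref{eqn:det} with $M=M_u$, $x=e_2\T$, $x'=e_1\T$, $y=M_ve_1$, and $y'=M_{v'}e_1$ to get
\begin{equation}\label{eqn:key}
F_{uv'}(\alpha)\,G(\alpha)=\alpha^{N-m}\Delta(\alpha)\ne0 .
\end{equation}
In particular, $P\ne P'$.

\paragraph{Step 1: The inner product without cutoffs.}
The disks in $\mathcal D_p$ containing both $\alpha$ and $\beta$ have measure $-\log|\alpha-\beta|_p$. For the infinite place, let $\omega(x)$ be the proportion of its area that a disk of diameter $1$ shares with a translate at distance $x$. Then $0\le1-\omega(x)=O(x)$, and $\omega(x)=0$ for $x\ge1$. As $|\alpha-\beta|\le8$, the disks in $\mathcal D_\infty$ containing both points have measure
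\[
\int_0^N\omega\left(\frac{|\alpha-\beta|}s\right)\frac{ds}s=-\log|\alpha-\beta|+\log N+c_0+O(1/N),\qquad c_0\coloneqq\int_0^1\frac{\omega(x)-1}x\,dx .
\]
Sum over $\nu$ and average over $\alpha$ and $\beta$. The terms $\log|\alpha-\beta|_\nu$ cancel, by the product formula for the nonzero integer $\operatorname{Res}(P,P')$. What remains is $\log N+c_0+O(1/N)$.

\paragraph{Step 2: The effect of the cutoffs.}
A disk containing both points has diameter at least $|\alpha-\beta|_\nu$. The cutoff for $\alpha$ therefore removes measure at most $\log^+(r_\nu(\alpha)/|\alpha-\beta|_\nu)$, and similarly for $\beta$. We claim that
\begin{equation}\label{eqn:product}
\prod_\beta\min(1,|\alpha-\beta|_\nu)\ge r_\nu(\alpha)\,|\Delta(\alpha)|_\nu .
\end{equation}
For $\nu=p$, the left side equals $|P'(\alpha)|_p\ge|F_{uv'}(\alpha)|_p$. The claim then follows from \eqref{eqn:key} and $|G(\alpha)|_p\le1$. For $\nu=\infty$, the left side is at least $8^{-N}|F_{uv'}(\alpha)|$, since $F_{uv'}$ is monic with zeros in $B_4(0)$. The claim then follows from \eqref{eqn:key}, $|G(\alpha)|\le5^N$, $|\alpha|^{N-m}\ge(|\alpha|/4)^N$, and $C_2\ge160$.

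For nonnegative numbers $t_\beta$ and $R$, we have $\sum(t_\beta-R)^+\le(\sum t_\beta-R)^+$. Take $t_\beta=\log^+(1/|\alpha-\beta|_\nu)$ and $R=-\log r_\nu(\alpha)$, and apply \eqref{eqn:product}. Summing over $\alpha$ and $\nu$ gives
\[
\sum_{\alpha,\beta,\nu}\log^+\frac{r_\nu(\alpha)}{|\alpha-\beta|_\nu}\le\sum_{\alpha,\nu}\log^+\frac1{|\Delta(\alpha)|_\nu}=\sum_\alpha\log^+|\Delta(\alpha)|\le4m\deg P .
\]
The equality is the product formula for $\prod_\alpha\Delta(\alpha)$, together with $|\Delta(\alpha)|_p\le1$. After division by $\deg P\deg P'$, the cutoffs for $P$ cost at most $4m/k$. By symmetry, so do those for $P'$. Since $1/N\le m/k$, the proof is complete.
\end{proof}

\subsection{Counting Nearly Orthogonal Vectors}

Our last tool is a variant of the bounds of Welch \cite{Wel} and Alon \cite{Alon}. Here the vectors need not lie in a space of small dimension. It is enough that they have a large projection to one.

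\begin{lemma}\label{lem:gap}
Let $\Pi$ be an orthogonal projection of rank at most $N$ in a real Hilbert space. Suppose the nonzero vectors $\xi_1,\ldots,\xi_J$ satisfy
\[
\|\xi_a\|^2\le\Lambda\|\Pi\xi_a\|^2,\qquad|\langle\xi_a,\xi_b\rangle|\le\theta\,\|\Pi\xi_a\|\,\|\Pi\xi_b\|\quad(a\ne b),
\]
where $0<\theta\le\frac15$. Then $J\le2\Lambda\,\theta^{-2-16e\theta^2N}$.
\end{lemma}

\begin{proof}
Scale the vectors so that $\|\Pi\xi_a\|=1$. Put $g_{ab}\coloneqq\langle\Pi\xi_a,\Pi\xi_b\rangle$, and let
\[
q\coloneqq\lceil8e\theta^2N\rceil\le N,\qquad T\coloneqq J^{-2}\sum_{a,b}g_{ab}^{2q}.
\]
The matrix $(g_{ab}^q)$ is the Gram matrix of the symmetric tensors $(\Pi\xi_a)^{\otimes q}$. Its rank is therefore at most $\binom{N+q-1}q\le(2eN/q)^q\le(2\theta)^{-2q}$. Its trace is $J$, so the Cauchy--Schwarz inequality for its eigenvalues gives $T\ge(2\theta)^{2q}$.

The matrices $(g_{ab})$ and $(\langle\xi_a,\xi_b\rangle-g_{ab})$ are positive semidefinite. By the Schur product theorem, $\sum_{a,b}g_{ab}^{2q-1}(\langle\xi_a,\xi_b\rangle-g_{ab})\ge0$. Separating the diagonal and using H\"older's inequality, we find
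\[
T\le\frac\Lambda J+\frac\theta{J^2}\sum_{a,b}|g_{ab}|^{2q-1}\le\frac\Lambda J+\theta\,T^{1-1/(2q)}\le\frac\Lambda J+\frac T2 .
\]
Hence $J\le2\Lambda/T\le2\Lambda\theta^{-2q}$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:short}}

Both theorems follow from a statement about words.

\begin{thm}\label{thm:words}
Let $1\le\ell\le N$ and $L=\log(eN/\ell)$. Let $u$ be any word of length $N-\ell$, and let $w$ be a random word of length $\ell$. The probability that $uw$ is exceptional is
\[
O\left(N^5\exp\left(-\frac{c\,\ell^2}{NL^2}\right)\right).
\]
\end{thm}

\begin{proof}
Let $\delta$ be as in Proposition \ref{prop:small}, and let $\eps\in(0,\frac12)$ be a small constant chosen below. Put
\[
j\coloneqq\left\lfloor\frac{\delta\ell}{\sqrt L}\right\rfloor,\qquad m\coloneqq\left\lfloor\frac{\eps j^2}{NL}\right\rfloor .
\]
The bound is trivial when $\ell^2/(NL^2)$ is bounded. We may thus assume that $N$ is large, $\ell\ge\sqrt N$, and $m\ge1$. Then $N^{1/3}\le j\le\ell/3$ and $m\le j/2$.

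Call $uw$ \emph{regular} if $F_{uw}$ has no admissible factor of degree at most $8j$ and the conclusion of Proposition \ref{prop:anchor} holds, with $w_1w_2w_3$ the last $3j$ digits. By Propositions \ref{prop:anchor} and \ref{prop:small}, the word $uw$ is regular with probability at least $1-e^{-cj}$.

Fix the first $N-m$ digits. This fixes the anchors. Also fix an integer $k$ with $8j<k\le N$. Let $J$ be the number of choices of the last $m$ digits for which $uw$ is regular and $PQ\mid F_{uw}$, for some admissible $P$ and $Q$ with $k=\deg P\le\deg Q$. For each of these choices, select one such pair and form the vector
\[
\xi\coloneqq Y_P-Y_Q\in\mathcal H .
\]

\paragraph{Step 1: The vectors are nearly orthogonal.}
Let $\xi$ and $\xi'$ come from different choices of digits. Apply Proposition \ref{prop:inner} to the four terms of $\langle\xi,\xi'\rangle$. The main terms cancel, leaving
\begin{equation}\label{eqn:orth}
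\langle\xi,\xi'\rangle=O(m/k).
\end{equation}

\paragraph{Step 2: They have large projections to a fixed subspace.}
For each anchor $(\beta,r)$, let its \emph{cell} be the set of disks in $\mathcal D_\infty$ with diameter $s\in[4\sigma r,r]$ and center within $s/4$ of $\beta$. Each cell has measure $\frac14\log\frac1{4\sigma}\ge\kappa j/5$. Let $\Pi$ be the orthogonal projection onto the span of the indicator functions of the cells. Its rank is at most $N$.

By Lemma \ref{lem:half} and regularity, at least $k/2-2j\ge k/4$ zeros $\alpha$ of $P$ are simple zeros of $F_{uw}$ and have an anchor satisfying \eqref{eqn:anchor}. Every disk in the cell of that anchor contains $\alpha$ and no other zero of $F_{uw}$. In particular, these cells are disjoint for different $\alpha$. The diameter of each such disk is at least
\[
4\sigma e^{-C_1N}\ge(4/C_2)^N\ge r_\infty(\alpha).
\]
Also $Q(\alpha)\ne0$, because $\alpha$ is simple. Thus $\xi$ equals $1/k$ on each of these cells, and Bessel's inequality gives
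\begin{equation}\label{eqn:proj}
\|\Pi\xi\|^2\ge\frac k4\cdot\frac{\kappa j}5\cdot\frac1{k^2}=\frac{\kappa j}{20k}.
\end{equation}

\paragraph{Step 3: Counting.}
By \eqref{eqn:norm}, \eqref{eqn:orth}, and \eqref{eqn:proj}, there is an absolute constant $C_3$ such that, for small $\eps$, Lemma \ref{lem:gap} applies with
\[
\Lambda=O(N^2),\qquad\theta\coloneqq\frac{C_3\,\eps j}{NL}\ge\frac{C_3\,m}j .
\]
Here $\theta^2N\le2C_3^2\eps m/L$. Since $j\ge\delta\ell/(2\sqrt L)$, we also have
\[
\log\frac1\theta\le\log\frac N\ell+\frac32\log L+\log\frac2{C_3\delta\eps}=O\left(L\log\frac1\eps\right).
\]
Hence $16e\theta^2N\log(1/\theta)=O(m\eps\log(1/\eps))$, with an implied constant independent of $\eps$. Fix $\eps$ so small that this is at most $\frac12m\log2$. Since $\theta^{-1}=O(N)$, Lemma \ref{lem:gap} gives $J=O(N^42^{m/2})$.

Now sum over $k$, divide by the $2^m$ choices of the last digits, and average over the earlier ones. The probability that $uw$ is exceptional is at most $e^{-cj}+O(N^52^{-m/2})$. This suffices, because $j\ge m\gg\ell^2/(NL^2)$.
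\end{proof}

\begin{proof}[Proof (Theorems \ref{thm:main} and \ref{thm:short})]
Let $N=\lceil\log_2X\rceil+2$. Theorem \ref{thm:main} is the case $\ell=N$ of Theorem \ref{thm:words}. For Theorem \ref{thm:short}, take $\ell=\lceil\log_2H\rceil$. The $N$-digit expansions of the integers in $(X,X+H]$ have at most two different prefixes of length $N-\ell$. Apply Theorem \ref{thm:words} to each, noting that $2^\ell\le2H$ and $L\asymp\mathcal L$.
\end{proof}

\begin{proof}[Proof (Corollary \ref{cor:third})]
Let $n>3$. If $\gcd(n,6)>1$, then $\lm$ or $\lm+1$ is a proper factor of $S_n$, by \eqref{eqn:def} and Proposition \ref{prop:basic}. If $\gcd(n,6)=1$, then $S_n=S_n^\flat$ is nonconstant, so it is irreducible unless $n$ is exceptional. Now apply Theorems \ref{thm:main} and \ref{thm:short}. The bound in the latter is $o(H)$ in the stated range.
\end{proof}

\section{Proof of Theorem \ref{thm:galois}}

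Following \cite{BV,BGS}, we show that the Galois group is $6$-transitive by counting zeros modulo primes. We use one result on finite groups, due to Helfgott \cite{Hel} and Babai--Seress \cite[Lemma 5.4]{BS}: for $p\ge5$, every connected Cayley graph of $\PSL_2(\F_p)^6$ has diameter $(\log p)^{O(1)}$.

For an odd prime $p$, let $Z_p(w)$ be the number of $6$-tuples of distinct zeros of $F_w$ in $\F_p\setminus\{0,-1,\frac12\}$.

\begin{lemma}\label{lem:mix}
There is a constant $C$ such that, for all large primes $p$ and all $N\ge(\log p)^C$, a random word $w$ of length $N$ satisfies $\E Z_p(w)\le1+p^6\exp(-N/(\log p)^C)$.
\end{lemma}

\begin{proof}
Fix distinct $z_1,\ldots,z_6\in\F_p\setminus\{0,-1,\frac12\}$. Let $g_w$ be the image of $(M_w(z_1),\ldots,M_w(z_6))$ in $\PGL_2(\F_p)^6$, and let $\Gamma\coloneqq\langle g_0,g_1\rangle$.

\paragraph{Step 1: The commutator subgroup $\Gamma'$ is $\PSL_2(\F_p)^6$.}
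By Dickson's classification, a subgroup of $\PGL_2(\F_p)$ not containing $\PSL_2(\F_p)$ either has an orbit of size at most two on $\PP^1(\overline\F_p)$ or has exponent dividing $60$. For a coordinate projection of $\Gamma$, the first case is excluded by \eqref{eqn:traces}, as in Lemma \ref{lem:group}. In the second case, $M_0^{60}$ and $(M_0M_1)^{60}$ are scalar at $z_i$. By the proof of Lemma \ref{lem:group}, this fixed system of integer polynomial equations has no complex solution other than $-1$. The same is then true modulo all large $p$. Hence $\Gamma'$ surjects onto each factor $\PSL_2(\F_p)$.

Suppose $\Gamma'$ fails to surject onto some pair of factors. By Goursat's lemma, its image there is the graph of conjugation by an element of $\PGL_2(\F_p)$. Since $\Gamma$ normalizes this graph, the two pairs $(M_0,M_1)$ in question are simultaneously conjugate up to scalars. But the invariants
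\[
\frac{\tr M_0M_1}{\tr M_0\tr M_1}=1-\frac1{(1+z)^2}\qquad\text{and}\qquad\frac{(\tr M_0)^2}{\det M_0}=\frac{(1+z)^2}z
\]
together determine $z$, a contradiction. Finally, a subgroup of a product of nonabelian finite simple groups that surjects onto every pair of factors is the whole product.

\paragraph{Step 2: Mixing.}
For $t\ge1$, let $\Gamma_t$ be generated by the elements $g_v^{-1}g_{v'}$ with $|v|=|v'|=t$. Then $\Gamma_{t+1}$ contains $\Gamma_t$, $g_0^{-1}\Gamma_tg_0$, and $g_1^{-1}\Gamma_tg_1$. For some $t=O(\log p)$ we have $\Gamma_t=\Gamma_{t+1}$. This subgroup is normal in $\Gamma$ with cyclic quotient, so it contains $\Gamma'$, with index at most $64$. By Schreier's lemma and the diameter bound, every element of $\Gamma'$ is a product of $(\log p)^{O(1)}$ of the generators of $\Gamma_t$.

Let $T\coloneqq\frac12(g_0+g_1)$ act on the functions of mean zero on $\PP^1(\F_p)^6$, with the $\ell^2$ norm. The parallelogram law gives $\|g_df-Tf\|^2=\|f\|^2-\|Tf\|^2$ for $d=0,1$. Telescoping, we get
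\[
\|g_vf-T^tf\|^2\le t\big(\|f\|^2-\|T^tf\|^2\big)\qquad\text{whenever }|v|=t .
\]
Therefore $\|gf-f\|^2\le(\log p)^{O(1)}(\|f\|^2-\|T^tf\|^2)$ for all $g\in\Gamma'$. Since $\Gamma'$ is transitive, the average of $gf$ over $g\in\Gamma'$ is zero. It follows that $\|T^t\|\le1-(\log p)^{-O(1)}$, and so $\|T^N\|\le\exp(-N/(\log p)^C)$ for a suitable $C$.

Now $F_w$ vanishes at all the $z_i$ exactly when $g_w$ fixes $([e_1],\ldots,[e_1])$. This has probability at most $(p+1)^{-6}+\|T^N\|$. Summing over the tuples proves the lemma.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:galois})]
By the hypothesis and the explicit formula \cite{LO}, there is $\delta_1\in(0,\frac12)$ such that, uniformly over number fields $E$ with discriminant $D_E$,
\begin{equation}\label{eqn:pit}
\sum_{x<p\le2x}\#\{\text{primes of $E$ of norm }p\}\,\log p=x+O\big(x^{1-\delta_1}([E:\Q]+\log|D_E|)\big).
\end{equation}

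Let $w$ be a random word of length $N=\lceil\log_2X\rceil+1$. Let $\mathcal G$ be the event that $F_w=z^a(z+1)^bQ$ with $Q$ admissible of degree $d\ge6$. By Theorem \ref{thm:main} and Proposition \ref{prop:small}, it has probability $1-O(e^{-cN})$. On $\mathcal G$, let $r$ be the number of orbits of the Galois group on $6$-tuples of distinct zeros of $Q$. A representative of each orbit generates a field $E$ of degree at most $N^6$. Since $|\disc Q|\le8^{N^2}$, the usual bound for the discriminant of a compositum gives $\log|D_E|=O(N^7)$.

Suppose the odd prime $p$ does not divide the nonzero integer $2^dQ(\frac12)Q(0)Q(-1)\disc Q$. Then these $r$ fields have $Z_p(w)$ primes of norm $p$ in total, because both numbers count the $6$-tuples fixed by a Frobenius element. The excluded primes have $\sum\log p=O(N^2)$. Summing \eqref{eqn:pit} over the fields gives
\[
r\le\frac1x\sum_{x<p\le2x}Z_p(w)\log p+N^{O(1)}x^{-\delta_1}\qquad\text{on }\mathcal G .
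\]
Take $x=\exp(N^{c'})$ with $c'>0$ small. Lemma \ref{lem:mix}, together with \eqref{eqn:pit} for $E=\Q$, yields $\E(r\mathbf 1_{\mathcal G})\le1+O(\exp(-N^c))$. As $r\ge1$ on $\mathcal G$, the probability that $\mathcal G$ holds with $r=1$ is $1-O(\exp(-N^c))$. In that case the Galois group is $6$-transitive. By the classification of finite simple groups, it is alternating or symmetric \cite{Cam}. The zeros of $S_n^\flat$ are the reciprocals of those of $Q$, so the theorem follows.
\end{proof}

\section{Comments and Future Work}\label{sec:comments}

The exceptional set does have polynomial size. From \eqref{eqn:def} we get
\[
S_{8n}=\lm^3S_n,\qquad S_{8n+7}=S_n+(1+\lm+\lm^2)S_{n+1}.
\]
So $1+\lm+\lm^2$ divides $S_n$ whenever every octal digit of $n$ is $0$ or $7$. Such an $n\geq1$ is exceptional unless $S_n^\flat=1+\lm+\lm^2$, which requires $n=7\cdot2^a3^b$. This gives $\gg X^{1/3}$ exceptional $n\le X$. We have not computed the constant $c$ in Theorem \ref{thm:main}, and we do not know the true exponent.

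Theorem \ref{thm:short} stops being useful near $\log H=\sqrt{\log X}$, because Lemma \ref{lem:gap} must accommodate up to $N$ anchors however few digits vary. Given the zero-free half-plane, the expansion estimates used in \cite{BGS} may yield a second proof of Theorem \ref{thm:main} and reach intervals of length $(\log X)^C$. We have not carried this out.

Finally, Theorem \ref{thm:galois} does not decide between the two groups. We expect the symmetric group to occur for almost all $n$. Proving this amounts to showing that the discriminant of $S_n^\flat$ is rarely a square.

\end{document}
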